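\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\V}{\mathbf{V}}
\newcommand{\Pv}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\disp}[2]{\begin{equation}\label{#1}%
\begin{minipage}[c]{0.88\textwidth}#2\end{minipage}\end{equation}}

\begin{document}

\title{On trees of coproducts in prevarieties, quasivarieties and varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coproduct of algebras. Prevariety, quasivariety.
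Independent subalgebras. Free subalgebras of free algebras.}

\begin{abstract}
Suppose an algebra in a prevariety $\Pv$ contains a coproduct of subalgebras, these contain coproducts of smaller subalgebras, and so on down a tree. Which families of the resulting subalgebras must generate their coproduct? G.~M.~Bergman obtained a positive result for comb-shaped trees. We extend it to all trees: it suffices that each intermediate node have a child, outside the family, which generates $\Pv$. For finite trees this condition is shown to be exact.

The theorem also holds with generation as a quasivariety if the algebras of the family are finitely presented. Without that assumption, all of Bergman's proposed extensions to varieties and quasivarieties are false. In particular, for each $k\geq2$ there is a one-generator algebra which contains the coproduct of $k$ copies of itself, but not of $k+1$, in both the variety and the quasivariety that it generates.

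Answering two more of his questions, we determine, in all arities, the tuples of terms that witness the existence of free subalgebras, and the possible patterns of mutual embeddability among free algebras of finite positive rank.
\end{abstract}
\maketitle

\section{Prologue.}\label{S.pro}

The commutative ring $A_0=\Z[y,\eps,\eta]/(\eps^2,\eta^2,2\eta)$ is the tensor product of its subrings $B_1=\Z[\eta]$ and $A_1=\Z[y,\eps]$. In turn, $A_1$ contains the tensor product of $B_2=\Z[2\eps]$ and $A_2=\Z[y]$. Do $B_1$ and $B_2$ generate their tensor product? They do not: $\eta\otimes2\eps$ is nonzero in $B_1\otimes B_2$, while $\eta\cdot2\eps=0$ in $A_0$.

Tensor products are the coproducts of commutative rings, and the same question can be asked in any {\em prevariety}, that is, any class $\Pv$ of algebras closed under isomorphisms, subalgebras and direct products. A family of subalgebras of a member of $\Pv$ is called {\em $\Pv$-independent} if the subalgebra it generates is, via the inclusions, its coproduct in $\Pv$. The main result of Bergman's paper \cite{B}, Theorem~8 there, is the following.
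\disp{d.B}{Let $A_0\supseteq\dots\supseteq A_n$ lie in $\Pv$, and for $1\leq i\leq n$ let $A_i,B_i$ be a $\Pv$-independent pair of subalgebras of $A_{i-1}$. If $A_n$ generates $\Pv$ as a prevariety, then $B_1,\dots,B_n$ are $\Pv$-independent.}

The algebras in (\ref{d.B}) form a tree in which only one node at each level is subdivided further. Bergman handles more branching when $\Pv$ has the amalgamation property \cite[Corollary~18]{B}. He also shows that in general one cannot even add $A_n$ to the independent family in (\ref{d.B}) \cite[Proposition~2]{B}.

In \S\S\ref{S.stable}--\ref{S.tree} we remove the restriction on the shape of the tree, without assuming amalgamation (Theorem~\ref{T.tree}). What matters is that every node lying between the root and our family have a child outside the family which generates $\Pv$. In \S\ref{S.tags} we show that nothing less will do (Theorem~\ref{T.conv}).

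For free algebras, this leads to a description of the tuples of words that must generate free subalgebras. That was asked for in \cite[Question~16]{B}, together with the corresponding description for terms of higher arity. We give both in \S\ref{S.wit}.

One would most like to weaken ``generates as a prevariety'' in (\ref{d.B}) to ``generates as a quasivariety'' or ``as a variety''. Each of \cite[Questions~14 and~15]{B} proposes three statements of this kind. Theorem~\ref{T.tree} gives the quasivariety statements for finitely presented algebras. In \S\S\ref{S.k}--\ref{S.ring} we show that in general all six are false, even for one-generator algebras.

I know of no earlier answers to these questions. Two ideas used below are taken from \cite{B}: the notion of ``almost independence'', and the device of encoding a relation by an operation whose values are inert ``tags''. Readers new to universal algebra will find a glossary in \cite[\S11]{B}.

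\section{Generators and stable inclusions.}\label{S.stable}

We keep the conventions of \cite{B}. Thus empty algebras are allowed, and a prevariety need not be finitary. A {\em quasivariety} is a class of finitary algebras defined by implications, each having finitely many equations as hypotheses and one equation as conclusion.

We use some standard facts about quasivarieties (see \cite{G}). They are closed under reduced products. Their direct limits are computed on underlying sets, and every member is a direct limit of algebras finitely presented in the quasivariety. If $G$ generates $\Q$ as a quasivariety, then homomorphisms to ultrapowers of $G$ separate the points of every member of $\Q$. For a finitely presented member, homomorphisms to $G$ itself suffice, since a finite implication that fails in $\Q$ fails in $G$.

In this section and the next we work in either of two settings.
\begin{itemize}
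\item[(P)] $\Pv$ is a prevariety, and a {\em generator} is an algebra generating $\Pv$ as a prevariety.
\item[(Q)] $\Pv$ is a quasivariety, and a {\em generator} is an algebra generating $\Pv$ as a quasivariety.
\end{itemize}
Coproducts, written $\amalg$, and independence will refer to $\Pv$. Our first lemma is essentially \cite[Corollary~25]{B}.

\begin{lemma}\label{L.sub}
Every subfamily of an independent family of subalgebras of a generator $G$ is independent.
\end{lemma}

\begin{proof}
Let $X$ be the coproduct of the subfamily and $Y$ that of the remaining algebras. Since $Y$ maps to $G$, every homomorphism from $X$ to $G$ (in setting (Q), to an ultrapower of $G$) extends to $X\amalg Y$. These homomorphisms separate the points of $X$. So $X\to X\amalg Y$ is one-to-one, and $X\amalg Y\to G$ is one-to-one by hypothesis.
\end{proof}

The trouble in our opening example was that $B_2\subseteq A_1$ did not remain an inclusion on tensoring with $B_1$. Let us name the missing property, an analog of purity for modules, and also a condition that will imply it.

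\begin{definition}\label{D.stable}
Let $D$ and $G$ be subalgebras of $A\in\Pv$. The inclusion $D\subseteq A$ is {\em stable} if $D\amalg X\to A\amalg X$ is one-to-one for every $X\in\Pv$.

We say $D$ {\em folds into} $G$ if every homomorphism $D\to G$ extends to a homomorphism $\gen{D,G}\to G$ which is the identity on $G$.
\end{definition}

The second condition is the ``almost independence'' of the remark following \cite[Theorem~8]{B}. The use of the first is the following fact, which one sees by changing one factor of the coproduct at a time.
\disp{d.shrink}{If $A_1,\dots,A_k$ are independent and the inclusions $D_i\subseteq A_i$ are stable, then $D_1,\dots,D_k$ are independent.}

\begin{lemma}\label{L.fold}
Suppose that $D\subseteq A$ folds into a generator $G\subseteq A$. In setting \textup{(Q)}, suppose also that $D$ is finitely presented. Then $D\subseteq A$ is stable.
\end{lemma}

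\begin{proof}
Let $X\in\Pv$, and let $\alpha:D\amalg X\to G$ be a homomorphism, with components $f:D\to G$ and $g:X\to G$. The composite
\[
D\amalg X\longrightarrow A\amalg X\xrightarrow{\ (\mathrm{id},\,g)\ }A
\]
has image in $\gen{D,G}$. If we follow it by a homomorphism $\gen{D,G}\to G$ which extends $f$ and fixes $G$, we recover $\alpha$. Hence two elements that fall together in $A\amalg X$ fall together under every $\alpha$.

In setting (P) the maps $\alpha$ separate points, and we are done. In setting (Q) they do so when $X$, and hence $D\amalg X$, is finitely presented. A general $X$ is a direct limit of such algebras. The functors $D\amalg-$ and $A\amalg-$ respect direct limits, and a direct limit of one-to-one maps is one-to-one.
\end{proof}

\section{Trees of subalgebras.}\label{S.tree}

Our trees are rooted and grow downward, and each node has finite distance from the root. An {\em antichain} will mean a nonempty set of non-root nodes, none lying below another.

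\begin{definition}\label{D.tree}
A {\em $\Pv$-tree} is a family $(A_v)$ of algebras of $\Pv$, indexed by the nodes of a tree, such that whenever $v$ has children, the algebras at those children form an independent family of subalgebras of $A_v$.

Given an antichain $C$, we call a node {\em intermediate} if it lies strictly between the root and some member of $C$.
\end{definition}

Here is our main result.

\begin{theorem}\label{T.tree}
Let $(A_v)$ be a $\Pv$-tree of subalgebras of a generator, and $C$ an antichain such that
\disp{d.spare}{every intermediate node has a child $w\notin C$ for which $A_w$ is a generator.}
Then $(A_c)_{c\in C}$ is $\Pv$-independent in each of the following cases.

\textup{(i)} We are in setting \textup{(P)}, and $C$ is finite or $\Pv$ is finitary.

\textup{(ii)} We are in setting \textup{(Q)}, and $A_c$ is finitely presented for every $c\in C$ which is not a child of the root.
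\end{theorem}

\begin{proof}
In a finitary prevariety, a family is independent if all its finite nonempty subfamilies are \cite[Lemma~11]{B}. Since (\ref{d.spare}) passes to nonempty subsets of $C$, we may assume $C$ finite.

Call a node {\em active} if it is the root, is intermediate, or lies in $C$. For active $v$, let $C_v$ be the set of members of $C$ at or below $v$, and let $D_v\subseteq A_v$ be generated by the $A_c$ with $c\in C_v$. Working upward through the finitely many active nodes, we shall prove:
\begin{itemize}
\item[(a)] the family $(A_c)_{c\in C_v}$ is independent;
\item[(b)] if $v$ is intermediate, $D_v$ folds into some generator $G_v\subseteq A_v$;
\item[(c)] if $v$ is not the root, $D_v\subseteq A_v$ is stable.
\end{itemize}
For $v\in C$ these are trivial. Let $v\notin C$, and let $w_1,\dots,w_k$ be its active children. The $A_{w_i}$ are independent by Lemma~\ref{L.sub}. Hence so are the $D_{w_i}$, by (\ref{d.shrink}) and (c) for the $w_i$. Together with (a) for the $w_i$, this gives (a) for $v$.

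Now let $v$ be intermediate, and choose a child $w$ as in (\ref{d.spare}). If $w$ is active, it is intermediate, and we put $G_v=G_w$. Otherwise put $G_v=A_w$. Let $f:D_v\to G_v$ be given. By Lemma~\ref{L.sub} and (\ref{d.shrink}) again, $A_w$ and the $D_{w_i}$ with $w_i\neq w$ form an independent family. So the subalgebra they generate, which contains $\gen{D_v,G_v}$, has a homomorphism $\theta$ to $A_w$ that fixes $A_w$ and agrees with $f$ on those $D_{w_i}$.

If $w$ is not active, $\theta$ is the required extension of $f$. If $w$ is active, $\theta$ carries $\gen{D_v,G_v}$ into $\gen{D_w,G_w}$. By (b) for $w$, there is a homomorphism $\rho:\gen{D_w,G_w}\to G_w$ which agrees with $f$ on $D_w$ and fixes $G_w$. Then $\rho\theta$ extends $f$ and fixes $G_v$. This proves (b).

Lemma~\ref{L.fold} now gives (c); note that in case (ii), $D_v$ is finitely presented by (a). This completes the induction, and (a) for the root is the assertion of the theorem.
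\end{proof}

Remarks: We recover (\ref{d.B}), for $n\geq1$, by giving $A_{i-1}$ the two children $A_i$ and $B_i$. Case (ii) shows that (\ref{d.B}) holds with ``quasivariety'' for ``prevariety'' whenever $B_2,\dots,B_n$ are finitely presented. There is no such statement for varieties: the rings of our opening example are all finitely presented, and $\Z[y]$ generates the variety of commutative rings.

For trees of height two we get a transitivity statement without amalgamation. Suppose $(B_i)$ is a finite independent family in a prevariety $\Pv$, and each $B_i$ contains a finite independent family consisting of algebras $C_{ij}$ and one further algebra generating $\Pv$. Then all the $C_{ij}$ together are independent.

\section{Tags, and a converse.}\label{S.tags}

To get counterexamples, we put the construction of \cite[\S2]{B} in a general form. Let $\Sigma$ be a set of operation symbols of finite positive arities, and $W(Z)$ the algebra of $\Sigma$-terms in a set $Z$ of variables. Given a set $\cF$ of $N$-tuples of $\Sigma$-terms, let $\cR(Z)\subseteq W(Z)^N$ be the set of their substitution instances. Adjoin to $\Sigma$ a constant $0$ and an $N$-ary symbol $t$. Let $\V_\cF$ be the variety defined by the identities $t(\sigma)=0$ $(\sigma\in\cF)$, and the identities saying that
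\disp{d.inert}{an operation has value $0$ whenever one of its arguments is $0$ or a value of $t$.}

\begin{lemma}\label{L.tags}
The free algebra of $\V_\cF$ on $Z$ is the disjoint union of $W(Z)$, $\{0\}$, and a set of distinct ``tags'' $t(u)$, one for each $u\in W(Z)^N-\cR(Z)$.

Hence a one-to-one homomorphism $\pi:W(Y)\to W(Z)$ with $\pi^{-1}\cR(Z)\subseteq\cR(Y)$ induces an embedding of free $\V_\cF$-algebras.
\end{lemma}

\begin{proof}
The identities reduce every term to one of the listed forms. Conversely, make the listed set an algebra, with $\Sigma$ acting as usual on $W(Z)$, with $t$ producing the indicated tags, and with all other values $0$. This algebra satisfies (\ref{d.inert}). Under any substitution, a tuple $\sigma\in\cF$ either goes into $\cR(Z)$ or acquires an entry outside $W(Z)$, so $t(\sigma)=0$ holds too. This proves the first assertion. The second follows because $\pi$ takes distinct tags to distinct tags.
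\end{proof}

The same proof works with several symbols $t$, each having its own set $\cF$. We shall also use the fact that an algebra free in $\V_\cF$ is free in each subprevariety containing it.

We now show that (\ref{d.spare}) is exactly the right hypothesis. If $C$ has more than one element, we lose nothing by taking the nearest common ancestor of its members as the root.

\begin{theorem}\label{T.conv}
Let $C$ be an antichain in a finite tree, not contained in the subtree at any one child of the root. Let $\Gamma$ be a set of nodes closed under passing to parents. Then the following are equivalent.

\textup{(i)} For every prevariety $\Pv$, and every $\Pv$-tree of subalgebras of a generator in which the $A_v$ $(v\in\Gamma)$ are generators, $(A_c)_{c\in C}$ is $\Pv$-independent.

\textup{(ii)} Every intermediate node has a child in $\Gamma-C$.
\end{theorem}

\begin{proof}
Theorem~\ref{T.tree} gives (ii)$\Rightarrow$(i). Suppose (ii) fails, and choose a node $v$ at which it fails, as far as possible from the root. Call the children of $v$ outside $C$, and all their descendants, {\em idle}. No idle node is in $\Gamma$, so by the choice of $v$ none is intermediate. Hence $v$ has children in $C$, say $c_1,\dots,c_k$ with $k\geq1$. There is also some $c_0\in C$ not below $v$.

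Let $\Sigma$ have a unary symbol $p_w$ for each node $w$ that is neither idle nor the root. Let $\cF$ consist of the $(k+1)$-tuples
\begin{equation}\label{d.two}
(z',\,p_{c_1}z,\dots,p_{c_k}z)\qquad\text{and}\qquad(bz_i,\,z_1,\dots,z_k),
\end{equation}
where $1\leq i\leq k$ and $b$ is any word in $\Sigma$, possibly empty. Let $F$ be free on $x$ in $\V_\cF$, and $\Pv$ the prevariety generated by $F$.

Let $u$ be a non-idle node having children. Let $Y$ have a variable $y_w$ for each non-idle child $w$ of $u$, and define an embedding $\pi:W(Y)\to W(x)$ by $\pi(y_w)=p_wx$. I claim that $\pi\sigma\in\cR(x)$ implies $\sigma\in\cR(Y)$. If $\pi\sigma$ has the second form in (\ref{d.two}), so does $\sigma$. If it has the first form with $z\neq x$, then $z$ is in the image of $\pi$, and $\sigma$ has the first form. If it has the first form with $z=x$, then $u=v$ and the last $k$ entries of $\sigma$ are all the members of $Y$, so $\sigma$ has the second form.

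By Lemma~\ref{L.tags}, these elements $p_wx$ therefore freely generate a free subalgebra of $F$. Put $a_w=x$ for $w$ the root, and $a_w=p_wa_u$ for $w$ a non-idle child of $u$. Let $A_w=\gen{a_w}$ for non-idle $w$, and let $A_w$ be the initial algebra $\{0\}$ for idle $w$. By induction from the root, each non-idle $A_w$ is free on $a_w$, hence is a generator, and $(A_w)$ is a $\Pv$-tree.

Now $t(a_{c_0},a_{c_1},\dots,a_{c_k})=0$. But $t$ is not identically $0$ on $F$, since $(x,p_vx,\dots,p_vx)$ has neither form in (\ref{d.two}). So $A_{c_0},\dots,A_{c_k}$ are not independent, and by Lemma~\ref{L.sub}, neither is $(A_c)_{c\in C}$.
\end{proof}

For our other applications of tags, let $x=(x_1,\dots,x_m)$, let $p_1,\dots,p_n\in\Sigma$ be distinct $m$-ary symbols, and let
\[
\pi:W(y_1,\dots,y_n)\to W(x),\qquad \pi(y_i)=p_i(x).
\]
Then $\pi$ is one-to-one, its image $E$ contains no variable, and for $g\in\Sigma$,
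\disp{d.E}{if $g(v_1,\dots,v_r)\in E$, then either all $v_j$ lie in $E$, or $g$ is some $p_i$ and $(v_1,\dots,v_r)=x$.}

We can now see how much can go wrong with no generation hypothesis at all. Mutual embeddability of the free algebras $F_m$ of a variety partitions the positive integers into intervals. The first part of \cite[Question~13]{B} asks which partitions occur. They all do.

\begin{proposition}\label{P.blocks}
For every set $\Delta$ of positive integers, there is a variety in which, for $m\geq1$, $F_{m+1}$ embeds in $F_m$ if and only if $m\notin\Delta$.
\end{proposition}

\begin{proof}
Let $\Sigma$ have infinitely many symbols of each positive arity. For each $k\in\Delta$, use a $(k+1)$-ary symbol $t_k$, with $\cF_k$ the set of all $(k+1)$-tuples of $\Sigma$-terms in $k$ variables. Then $t_k$ vanishes identically on $F_k$, but not at the free generators of $F_{k+1}$. So $F_{k+1}$ does not embed in $F_k$.

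For $m\notin\Delta$, take $\pi$ as above with $n=m+1$. We check the condition of Lemma~\ref{L.tags} for each $k\in\Delta$. It is trivial if $k>m$. If $k<m$, a subalgebra $H=\gen{h_1,\dots,h_k}$ of $W(x)$ cannot contain all the $x_j$. By (\ref{d.E}) and induction on expressions in the $h_i$, the algebra $H\cap E$ is then generated by those $h_i$ that lie in $E$. So a tuple in $E$ lying in a $k$-generator subalgebra of $W(x)$ lies in a $k$-generator subalgebra of $E$, as required.
\end{proof}

\section{Terms that witness free subalgebras.}\label{S.wit}

Call a tuple of elements {\em free} if it freely generates a subalgebra free in the variety under consideration. Fix $n>m\geq1$ and $N\geq1$, and let $a=(a_1,\dots,a_N)$ be a tuple of terms in variables $x=(x_1,\dots,x_m)$ and $m$-ary symbols $p_1,\dots,p_n$. Following \cite[Question~16]{B}, we call $a$ a {\em witness} if the following holds.
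\disp{d.wit}{Whenever a variety $\V$ is generated by its free algebra $F$ on $x$, and has derived operations $p_i$ such that $(p_1(x),\dots,p_n(x))$ is free, the tuple $a$ is free in $F$.}
(The problem of deciding freeness of a tuple in one fixed variety is a different one; see \cite{MT}.)

Bergman's proof that $(px,pqx,pqqx)$ is a witness \cite[Proposition~3]{B} removes letters one stage at a time. With higher arities, several distinct subterms may have to be removed at the same stage. The next definition keeps track of this. Let $S$ be the set of subterms of $a_1,\dots,a_N$, including the $a_k$ themselves; repeated occurrences of a term count as one member of $S$.

\begin{definition}\label{D.sched}
A {\em schedule} of length $L\geq0$ for $a$ assigns to each $s\in S$ a {\em destination} $\delta(s)$. This is either a pair $(l,j)$ with $1\leq l\leq L$ and $1\leq j\leq m$, said to have {\em stage} $l$, or a number $k\in\{1,\dots,N\}$, said to have stage $L+1$. We require:

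\textup{(S1)} $\delta(a_k)=k$ for all $k$.

\textup{(S2)} For each $s=p_i(u_1,\dots,u_m)\in S$ there is an $l$ such that $\delta(u_j)=(l,j)$ for all $j$, and $\delta(s)$ has stage $>l$. We call $(l,i)$ the {\em origin} of $s$, and say that $s$ is {\em born} at stage $l$. Terms with the same origin must have the same destination.

\textup{(S3)} For $1\leq l<L$, and also for $l=L$ if $N>n$, there are distinct $i_1,\dots,i_m\in\{1,\dots,n\}$ such that every term of origin $(l,i_j)$ has destination $(l+1,j)$. \textup{(}For $l=L$, this means that there are no such terms.\textup{)}
\end{definition}

We regard variables as born at stage $0$. Note that $a_k$ is the only term with destination $k$, since every member of $S$ other than $a_1,\dots,a_N$ is an argument of another member.

\begin{theorem}\label{T.wit}
The tuple $a$ is a witness if and only if it has a schedule.
\end{theorem}

\begin{proof}
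Suppose we have a schedule, and let $F$ be as in (\ref{d.wit}). If $L=0$, the $a_k$ are distinct variables, so assume $L\geq1$. Put $z^1=x$. For each $l$ covered by (S3), put $z^{l+1}=(p_{i_1}(z^l),\dots,p_{i_m}(z^l))$. If $N\leq n$, let $z^{L+1}$ be instead an $N$-tuple of elements $p_i(z^L)$ with distinct indices $i$, whose $k$-th entry is $p_i(z^L)$ whenever $a_k$ has origin $(L,i)$. This is possible by (S1) and (S2). By induction, all the tuples $z^l$ are free, as are the tuples $(p_1(z^l),\dots,p_n(z^l))$ for $l\leq L$. Let $H_l$ and $E_l$ be the subalgebras they respectively generate, so that $H_l\supseteq E_l\supseteq H_{l+1}$.

If $N\leq n$, put $b=z^{L+1}$. If $N>n$, let $b$ be an arbitrary $N$-tuple in $H_{L+1}\cong F$. It suffices to map $\gen{a_1,\dots,a_N}$ homomorphically so as to send $a$ to $b$, for in either case this shows that every relation satisfied by $a$ is an identity of $\V$.

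Define the {\em value} of the destination $(l,j)$ to be $z^l_j$, and that of $k$ to be $b_k$. Let $\theta_0:F\to F$ send each variable in $S$ to the value of its destination. For $1\leq l\leq L$, choose $\theta_l:E_l\to H_{l+1}$ which fixes the entries of $z^{l+1}$, and sends $p_i(z^l)$ to the value of $\delta(s)$ whenever $s$ has origin $(l,i)$. These requirements are consistent, by (S2), (S3) and the choice of $z^{L+1}$. The composite $\phi_l=\theta_l\cdots\theta_0$ is a homomorphism defined on a subalgebra of $F$.

I claim that if $s$ is born at a stage $\leq l$ and $\delta(s)$ has stage $>l$, then $\phi_l(s)$ is defined and equals the value of $\delta(s)$. This holds for $l=0$. Let $l>0$. If $s$ is born before stage $l$, then by induction $\phi_{l-1}(s)$ is that value, which lies in $H_{l+1}$ and so is fixed by $\theta_l$. If $s=p_i(u_1,\dots,u_m)$ is born at stage $l$, then by induction $\phi_{l-1}(u_j)=z^l_j$. So $\phi_{l-1}(s)=p_i(z^l)$, which $\theta_l$ sends to the value of $\delta(s)$. This proves the claim, and the case $l=L$ gives $\phi_L(a)=b$.

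Conversely, suppose $a$ is a witness. Let $\Sigma$ consist of the $p_i$ and new $m$-ary symbols $f_1,\dots,f_N$. Let $W=W(x)$, and let $\pi$ and $E$ be as in (\ref{d.E}). Consider sequences of homomorphisms
\[
\theta_0:W\to W,\qquad\theta_1,\dots,\theta_L:E\to W\qquad(L\geq0),
\]
and again write $\phi_l=\theta_l\cdots\theta_0$ for their partially defined composites. Let $\cR$ be the set of all tuples $\phi_L(a)$ that are defined, and put $\cF=\cR\cup\pi^{-1}\cR$. The set $\cR$ is closed under applying homomorphisms $W\to W$, and homomorphisms $E\to W$ where these are defined. Hence $\cR(x)=\cR$. By Lemma~\ref{L.tags}, $(p_1(x),\dots,p_n(x))$ is free in the free $\V_\cF$-algebra $F$ on $x$.

Apply (\ref{d.wit}) to the variety generated by $F$. As $t(a)=0$, we find that $t$ vanishes identically on $F$, so $\cR=W^N$. We may therefore choose a sequence, with $L$ minimal, such that
\[
\phi_L(a)=(f_1(x),\dots,f_N(x)).
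\]
Put $\delta(s)=k$ if $\phi_L(s)=f_k(x)$, and $\delta(s)=(l,j)$ if $1\leq l\leq L$ and $\phi_{l-1}(s)=x_j$. Since $x_j\notin E$, no term gets two destinations. Clearly (S1) holds.

Suppose $s=p_i(u_1,\dots,u_m)$ has a destination, of stage $h+1$. Then $\phi_h(s)$ does not begin with $p_i$, so some $\phi_h(u_j)$ is undefined. Let $l$ be least such that some $\phi_l(u_j)$ is undefined; thus $1\leq l\leq h$. Then $\phi_{l-1}(s)$ lies in $E$ while one of its arguments does not, and (\ref{d.E}) gives $\phi_{l-1}(u_j)=x_j$ for all $j$. So $\delta(u_j)=(l,j)$. Working down from the $a_k$, we see that every member of $S$ has a destination. Moreover $\phi_{l-1}(s)=p_i(x)$, so $(l,i)$ determines all later images of $s$, and hence $\delta(s)$. This proves (S2).

For (S3), write $\phi_{l-1}(a)=\pi(\sigma)$ and $e_i=\theta_l(p_i(x))$, so that $\phi_l(a)=\sigma(e_1,\dots,e_n)$. A term $s$ of origin $(l,i)$ has $\phi_l(s)=e_i$. It therefore suffices to find indices with $e_{i_j}=x_j$ $(j=1,\dots,m)$. Such indices are distinct; if $l<L$, a term of origin $(l,i_j)$ then has destination $(l+1,j)$; and if $l=L$, no term has that origin, since its image under $\phi_L$ would be some $f_k(x)$.

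Let $l<L$. If $e_i\in E$ for every $y_i$ occurring in $\sigma$, we could alter $\theta_l$ on the other generators to have image in $E$, and replace $\theta_l,\theta_{l+1}$ by their composite, contradicting minimality. So some variable of $\sigma$ has value outside $E$, although the entries of $\sigma$ have values in $E$. Hence some subterm $g(v_1,\dots,v_m)$ of $\sigma$ has value in $E$ while one of its arguments does not. By (\ref{d.E}), each $v_j$ has value $x_j$. So $v_j$ is a variable $y_{i_j}$, and $e_{i_j}=x_j$.

Finally let $l=L$ and $N>n$. The $N$ entries of $\sigma$ are distinct, so some $\sigma_k$ is not a variable. Having value $f_k(x)$, it must be $f_k(y_{i_1},\dots,y_{i_m})$ with $e_{i_j}=x_j$.
\end{proof}

The criterion is effective. If a stage $l\leq L$ is not the stage of any term's destination, it can be deleted: no term is born at that stage, and (S3) for $l-1$, if $l>1$, holds by virtue of $m$ unused origins. So one need only try schedules of length at most $\mathrm{card}(S)$.

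For example, let $m=2$, $n=3$, and write $u_i=p_i(x)$. The pair $(p_1(u_1,u_2),\,p_2(u_1,u_3))$ is a witness: take $L=2$, and give $u_1$ the destination $(2,1)$ and both $u_2$ and $u_3$ the destination $(2,2)$. The pair $(p_1(u_1,u_2),\,p_1(u_1,u_3))$ is not, since its entries would have the same origin.

For $m=1$ the answer can be read off at sight.

\begin{corollary}\label{C.words}
Let $a_1,\dots,a_N$ be words in unary symbols $p_1,\dots,p_n$, where $n\geq2$. Then $(a_1x,\dots,a_Nx)$ is a witness if and only if no $a_k$ is a suffix of an $a_{k'}$ with $k'\neq k$, and $\{a_1,\dots,a_N\}$ does not properly contain a set of the form $\{p_1u,\dots,p_nu\}$.
\end{corollary}

\begin{proof}
The first condition is necessary by (S1) and (S2). If the second fails, then $N>n$, and (S3) fails at the stage of $\delta(ux)$.

Assume both conditions, and let $F$ be as in (\ref{d.wit}). If the $a_k$ consist of the empty word alone, or are exactly $p_1u,\dots,p_nu$, the conclusion is clear. Otherwise, make the set of all words a tree, with $u$ having the children $p_iu$. The algebras $A_u=\gen{ux}\cong F$ form a $\Pv$-tree for the prevariety $\Pv$ generated by $F$, and $C=\{a_1,\dots,a_N\}$ is an antichain satisfying (\ref{d.spare}). By Theorem~\ref{T.tree}, the $a_kx$ freely generate an algebra free in $\Pv$, and hence in the variety that $\Pv$ generates.
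\end{proof}

\section{Room for $k$ copies, but not for $k+1$.}\label{S.k}

Part (i) of each of \cite[Questions~14 and~15]{B} asks whether (\ref{d.B}) holds for varieties, respectively quasivarieties. Part (iii) asks about the following consequence: if $A$ generates the class and contains $A\amalg A$, must it contain $A\amalg A\amalg A$? To refute this we must exclude every embedding of the larger coproduct. We shall do so with an element satisfying infinitely many relations, which has many approximate images in $A$ but few exact ones.

\begin{theorem}\label{T.k}
For each $k\geq2$ there is a one-generator algebra $A$, with finitely many finitary operations, having the following property. If $\Q$ is any quasivariety containing $A$ and contained in the variety generated by $A$, then the coproduct in $\Q$ of $k$ copies of $A$ embeds in $A$, but that of $k+1$ copies does not.
\end{theorem}

\begin{proof}
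Put $N=k+1$. Consider expressions $wx$, where $w$ is a word in letters $p_1,\dots,p_k$, $c_1,\dots,c_N$, $g$. Define their {\em depth} by
\[
d(x)=\infty,\quad d(c_iu)=0,\quad d(p_iu)=d(u)+1,\quad d(gu)=d(u)-1.
\]
Let $X$ be the set of those $wx$ such that $d(w'x)\geq0$ for every suffix $w'$ of $w$. Say that $wx$ has {\em color} $i$ if the leftmost $c$-letter of $w$ is $c_i$. The elements of infinite depth have no color. Call $(u_1,\dots,u_N)\in X^N$ {\em balanced} if all $u_i$ have the same depth and each $u_i$ has color $i$.

Let $A$ consist of $X$, a constant $0$, and a distinct tag $t(u)$ for each balanced $u$. Each letter acts on $X$ by prefixing whenever the result lies in $X$. A further unary operation $h$ sends $gu\in X$ to $u$. The $N$-ary operation $t$ sends a balanced tuple to its tag. All other values are $0$. Then $x$ generates $A$, and $A$ satisfies (\ref{d.inert}). For $j\geq1$, the derived operation $e_j=h^jg^j$ fixes the elements of $X$ of depth $\geq j$, and sends everything else to $0$.

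Suppose $(w_1x,\dots,w_Nx)\in X^N$ is not balanced. Let $r$ be the greatest length of a $w_i$, let $j>2r$, and let $\kappa:\{1,\dots,N\}\to\{1,\dots,k\}$ be any map. I claim that $A$ satisfies the identity
\begin{equation}\label{d.id}
t(w_1e_jy_{\kappa(1)},\,\dots,\,w_Ne_jy_{\kappa(N)})=0.
\end{equation}
If not, some tuple $(w_iv_{\kappa(i)})_i$ is balanced, where the $v_{\kappa(i)}\in X$ have depth $\geq j$. If $w_i$ contains a $c$-letter, the $i$-th entry has the color and depth of $w_ix$, and this depth is $\leq r$. If $w_i$ contains none, the entry has the color of $v_{\kappa(i)}$, and depth $>r$. As the depths are equal, the same case occurs for all $i$. In the first case $(w_ix)_i$ is balanced. In the second, two entries have the same color, since $\kappa$ is not one-to-one. Either way we have a contradiction.

Now $wx\mapsto wp_ix$ preserves depth and color, and extends to an embedding $\iota_i:A\to A$. The sets $\iota_i(X)$ $(1\leq i\leq k)$ are disjoint. The subalgebra $H$ that they generate consists of their union, $0$, and the tags of balanced tuples from that union. Let $Y\in\Q$, and let $f_1,\dots,f_k:A\to Y$ be homomorphisms. Define $f:H\to Y$ by
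\[
f(wp_ix)=f_i(wx),\qquad f(0)=0,\qquad f(t(u))=t(f(u))\ \text{ for balanced }u.
\]
Then $f\iota_i=f_i$. Since $Y$ satisfies (\ref{d.inert}), $f$ will be a homomorphism provided $t(f(u))=0$ for each unbalanced $u=(w_ip_{\kappa(i)}x)_i$. This follows on putting $y_i=f_i(x)$ in (\ref{d.id}), because $e_jf_i(x)=f_i(e_jx)=f_i(x)$. Thus $H$ is the coproduct in $\Q$ of $k$ copies of $A$.

Next let $K$ be the coproduct in $\Q$ of $N$ copies of $A$, and $x_1,\dots,x_N\in K$ the images of $x$. A homomorphism $K\to A$ sends each $x_i$ to an element fixed by all the $e_j$, that is, to $0$ or an element of infinite depth. So it sends $t(x_1,\dots,x_N)$ to $0$. It remains to show that $t(x_1,\dots,x_N)\neq0$ in $K$.

Let $v_{ij}=p_1^{\,j}c_ix$, an element of color $i$ and depth $j$. Define set maps $\phi_{ij}:A\to A$ by $\phi_{ij}(wx)=wv_{ij}$ (computed in $A$), $\phi_{ij}(0)=0$, and $\phi_{ij}(t(u))=t(\phi_{ij}(u))$ for balanced $u$. Each single entry in the operation tables of $A$ is respected by $\phi_{ij}$ for all large $j$. Indeed, for $wx\in X$ and $j$ greater than the length of $w$, the expression $wv_{ij}$ lies in $X$; it begins with $g$ if and only if $wx$ does; and it has depth $0$ if and only if $wx$ does. This handles the unary operations on $X$. The entries $t(u)=0$ for unbalanced $u\in X^N$ are handled by (\ref{d.id}) with $\kappa$ constant, and the remaining entries by the definition of $\phi_{ij}$ and (\ref{d.inert}).

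Hence for each $i$, the sequence $(\phi_{ij})_j$ defines a homomorphism $\phi_i$ from $A$ to its reduced power modulo the cofinite filter, an algebra in $\Q$. Since $(v_{1j},\dots,v_{Nj})$ is balanced for every $j$, we have $t(\phi_1(x),\dots,\phi_N(x))\neq0$. So $t(x_1,\dots,x_N)\neq0$.
\end{proof}

\section{A counterexample with a free generating algebra.}\label{S.ring}

There remains part (ii) of \cite[Questions~14 and~15]{B}. Suppose the class is generated by its free algebra $F$ of rank $1$, and $F$ contains a copy of $F\amalg B_i$ for $i=1,\dots,n$. Must $F$ contain $B_1\amalg\dots\amalg B_n$? Elaborating on our opening example, we show that this fails already for $n=2$.

\begin{theorem}\label{T.ring}
There are a finitary variety $\V_0$, with free algebra $F$ of rank $1$, and a one-generator subalgebra $B\subseteq F$, having the following property. In every quasivariety $\Q$ with $F\in\Q\subseteq\V_0$, the coproduct $F\amalg B$ embeds in $F$, but $B\amalg B$ does not.

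In particular, this holds in the variety and in the quasivariety generated by $F$.
\end{theorem}

\begin{proof}
Let $R$ be a polynomial ring over a field in indeterminates $d_0,d_1,\dots$, and consider the ideals
\[
\m=(d_0,d_1,\dots),\quad I_0=(d_0^2,d_1,d_2,\dots),\quad
I_j=(d_j-1)+(d_i\mid i\neq j)\ \ (j\geq1).
\]
The $I_j$ $(j\geq0)$ are pairwise comaximal. For an ideal $I$, let $T(I)$ be the $R$-algebra $R\oplus(R/I)\eps$ with $\eps^2=0$. Tensor products will be over $R$. Comaximality shows that
\disp{d.mod}{a tensor product of $R[y]$ and any family of algebras $T(I_j)$ is, as a module, a direct sum of copies of $R$ and of the $R/I_j$.}

Let $\V_0$ be the variety of commutative unital $R$-algebras with additional unary operations $c_0,c_1,\dots$, subject only to the identities $c_j(u)^2=0$ and $I_j\,c_j(u)=0$. The universal $\V_0$-algebra $Y^*$ on a commutative $R$-algebra $Y$ is the union of a chain $Y=Y_0\subseteq Y_1\subseteq\cdots$. Here $Y_{l+1}$ is obtained from $Y_l$ by tensoring with one copy of $T(I_j)$ for each $j\geq0$ and each $u\in Y_l-Y_{l-1}$ (with $Y_{-1}=\emptyset$), the element $\eps$ of that copy being named $c_j(u)$. Indeed, an $R$-algebra map from $Y$ to a member of $\V_0$ extends uniquely at each step so as to respect these names. Thus $Y^*$ is the tensor product of $Y$ with one factor $T(I_j)$ for each pair $(j,u)$, $u\in Y^*$.

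We have $F=R[y]^*$. Put $B=T(\m)^*$, which is presented in $\V_0$ by one generator $\eps$ and the relations $\eps^2=0$, $\m\eps=0$. The coproduct of $F$ and $B$ in $\V_0$ is $Z^*$, where $Z=R[y]\otimes T(\m)$. As $\m d_0\subseteq I_0$, there is a homomorphism
\[
\phi:Z^*\to F,\qquad\phi(y)=y^2,\quad\phi(\eps)=d_0\,c_0(y).
\]
The $R$-algebra map $F\to R[y]$ that fixes $y$ and kills all $c_j(u)$ carries the image of $\phi$ into $R[y^2]$. Hence $y$ is not in that image.

Let us show by induction that $\phi$ is one-to-one on each $Z_l$. Write $Z_l=Z\otimes G$, where $G$ is the product of the factors indexed by the pairs $(j,u)$ with $u\in Z_{l-1}$. By the inductive hypothesis (vacuous for $l=0$), $\phi$ carries these isomorphically to distinct tensor factors of $F$. None of them is the factor indexed by $(0,y)$. So the restriction of $\phi$ to $Z_l$ is the map
\[
\alpha\otimes\beta\otimes\mathrm{id}:\ R[y]\otimes T(\m)\otimes G\longrightarrow R[y]\otimes T(I_0)\otimes G\ \subseteq\ F,
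\]
where $\alpha(y)=y^2$ and $\beta(\eps)=d_0\eps$. As a module map, $\alpha$ is a split injection. The map $\beta$ is the direct sum of $\mathrm{id}_R$ and the injection $d_0:R/\m\to R/I_0$. This injection is unchanged on tensoring with $R$ or $R/I_0$, and becomes $0\to0$ on tensoring with $R/I_j$ for $j\geq1$. By (\ref{d.mod}), the displayed map is one-to-one.

So $Z^*$ embeds in $F$. So does $B$, a retract of $Z^*$, and we identify $B$ with its image. Both algebras thus lie in $\Q$, and $Z^*$ is the coproduct of $F$ and $B$ there.

By (\ref{d.mod}), every element of $F$ annihilated by $\m$ lies in $d_0F$. So any two such elements have product $0$. Hence if $\eps,\eps'$ are the two generators of the coproduct $B\amalg B$ in $\Q$, every homomorphism $B\amalg B\to F$ kills $\eps\eps'$.

On the other hand, in the reduced power of $F$ modulo the cofinite filter, the sequences $(c_j(0))_{j\geq1}$ and $(c_j(1))_{j\geq1}$ have square $0$ and are annihilated by every $d_i$. Their product is nonzero, since $c_j(0)\,c_j(1)$ generates a summand $R/I_j\otimes R/I_j\neq0$ of $F$. So $\eps\eps'\neq0$, and $B\amalg B$ does not embed in $F$.
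\end{proof}

Remark: This example also shows that in Theorem~\ref{T.tree}(ii), ``finitely presented'' cannot be weakened to ``finitely generated'' for even one of the algebras. Let $\Q$ be the quasivariety generated by $F$, and let $B_1$ be presented in $\Q$ by one generator $\eps'$ and the relation $d_0\eps'=0$. Put $A_0=F\amalg B_1$, $A_1=F$, $A_2=\gen{y^2}$ and $B_2=B$. The coprojections into $A_0$ are one-to-one, since $F$ and $B_1$ map to each other. So we have a configuration as in (\ref{d.B}), with $A_2$ generating $\Q$ as a quasivariety, and all the algebras except $B_2$ finitely presented. In $A_0$ we have $\eps'\cdot d_0c_0(y)=0$, while the reduced power above shows that $\eps'\eps\neq0$ in $B_1\amalg B_2$.

\section{Some questions.}

Theorem~\ref{T.tree}(ii) shows that an algebra which is finitely presented in the quasivariety it generates, and contains the coproduct there of two copies of itself, contains the coproduct of countably many. I do not know what happens for varieties.

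\begin{question}
Suppose $A$ is finitely presented in the variety it generates, and contains the coproduct in that variety of two copies of itself. Must it contain the coproduct of three? What if $A$ is assumed instead to be a group?
\end{question}

\begin{question}
For fixed $n>m\geq2$, can the existence of a schedule be decided in polynomial time?
\end{question}

Finally, Proposition~\ref{P.blocks} settles only the first part of \cite[Question~13]{B}. The second part, on embeddability among coproducts of copies of several given algebras, is not addressed here.

\end{document}
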